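\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NP}{{\mathbb{P}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\SG}{{\mathcal{G}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\Spin}{{\operatorname{Spin}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\title{Surgery and the stable existence of elliptic (4,6) distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58A30. Secondary: 57R65, 57R17.}

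\begin{document}

\begin{abstract}
This paper studies the existence of elliptic, or fat, $(4,6)$ distributions on closed manifolds. These are the real counterparts of complex contact structures, and convex integration does not apply to them. We prove that a closed simply connected $6$-manifold that carries one formally carries a genuine one after connected sum with enough copies of $(S^2\times S^4)\#(S^3\times S^3)$. If the Euler class of the normal bundle is primitive, the stabilised formal class itself is realised. In particular, up to connected sum with products of spheres, a closed simply connected $6$-manifold is elliptic if and only if it is spin.

The proof rests on two surgery operations for elliptic distributions, one along horizontal circles and the other along horizontal surfaces. The construction behind them also gives closed simply connected fat manifolds of every corank.
\end{abstract}

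\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An overview of elliptic distributions}

Let $\xi\subset TM$ be a distribution and write $Q:=TM/\xi$. The Lie bracket induces the \textbf{curvature} $\Omega:\wedge^2\xi\to Q$. The distribution is \textbf{fat} if $\theta\circ\Omega$ is non-degenerate for every non-zero $\theta\in Q^*$. In corank $1$ this is the contact condition. The first case of higher corank is that of rank $4$ in dimension $6$.

\subsubsection{The two types}

A $(4,6)$ distribution is \textbf{hyperbolic} if the quadratic form $\theta\mapsto(\theta\circ\Omega)^2$ is indefinite, and \textbf{elliptic} if it is definite. The elliptic distributions are exactly the fat ones.

Mart\'inez-Aguinaga and del Pino \cite{MP} proved the complete $h$-principle in the hyperbolic case. They showed that their method, convex integration with avoidance, yields nothing in the elliptic case, and they conjectured that the full $h$-principle fails there. Convex integration has since been applied to distributions of maximal growth and rank at least $3$ \cite{MA}, and to a generic class of corank-$2$ distributions of odd rank \cite{JZ}. On the elliptic side, Fern\'andez, del Pino and Zhou \cite{FPZ} found rigidity for prelegendrian submanifolds, and asked whether there is an overtwisted class as in contact topology \cite{BEM}.

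\subsubsection{The existence problem}

All $(4,6)$ distributions in this paper are cooriented, which is no restriction on a simply connected manifold. A \textbf{formal elliptic distribution} is a cooriented rank-$4$ subbundle $\xi\subset TM$ together with a bundle map $\Omega:\wedge^2\xi\to Q$ satisfying the fatness condition. It determines an orientation of $M$. Its \textbf{Euler class} is the Euler class $q\in H^2(M;\Z)$ of $Q$.

On open manifolds, every formal elliptic distribution is homotopic to a genuine one, by Gromov's theorem \cite{Gr}. The closed examples in the literature are much more special. They include the complex contact threefolds, the total spaces of fat bundles \cite{We1,FP}, and the projectivised tangent bundles of almost complex $4$-manifolds \cite{FPZ}. Among projective threefolds, only $\CP^3$ and the projectivised tangent bundles of surfaces are complex contact \cite{Ye}.

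\begin{question}\label{quest:existence}
Does every closed $6$-manifold with a formal elliptic distribution carry a genuine one?
\end{question}

\subsection{Statement of the main result}

We answer Question \ref{quest:existence} for simply connected manifolds, up to stabilisation. Set
\[ \Pi:=(S^2\times S^4)\#(S^3\times S^3). \]
The two summands are paired because the formal datum constrains the Euler characteristic. We regard $H^2(M)$ as a summand of $H^2(M\#N)$, and we call a class \textbf{primitive} if it takes the value $1$ on some element of $H_2(M;\Z)$.

\begin{theorem}\label{thm:main}
Let $M$ be a closed simply connected $6$-manifold with a formal elliptic distribution of Euler class $q$. For every sufficiently large $a$:
\begin{itemize}
\item[i.] $M\#a\Pi$ carries an elliptic distribution.
\item[ii.] If $q$ is primitive, $M\#a\Pi$ has exactly one homotopy class of formal elliptic distributions with Euler class $q$ and the orientation of $M$. This class contains an elliptic distribution.
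\end{itemize}
\end{theorem}

A more general version, which does not assume a formal datum, is Theorem \ref{thm:general}. It implies:

\begin{corollary}\label{cor:spin}
Let $M$ be a closed simply connected $6$-manifold. Some connected sum of $M$ with copies of $S^2\times S^4$ and $S^3\times S^3$ carries an elliptic distribution if and only if $M$ is spin.
\end{corollary}

Thus, up to adding classes on which they vanish, the cubic form and the Pontryagin class of an elliptic manifold can be those of any simply connected spin manifold. The torsion in the homology is unrestricted as well.

\subsection{Surgery}

A submanifold is \textbf{horizontal} if it is tangent to $\xi$. In an elliptic manifold, horizontal submanifolds have dimension at most $2$, and horizontal surfaces are canonically oriented. We construct a surgery in each positive dimension. We write $D(V)$ and $S(V)$ for the disc and sphere bundles of a vector bundle $V$. Manifolds may be disconnected.

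\begin{theorem}\label{thm:surfaces}
Let $(M,\xi)$ be a closed elliptic manifold with Euler class $q$, and let $\Sigma\subset M$ be a closed embedded horizontal surface. Let $Y$ be a compact oriented $3$-manifold with $\partial Y=\Sigma$. Assume that each component $Y_0$ of $Y$ satisfies
\[ \chi(\partial Y_0)=0,\qquad \langle q,[\partial Y_0]\rangle=0. \]
Then the normal bundle of $\Sigma$ extends to a rank-$4$ bundle $V\to Y$ such that
\[ \big(M\setminus\operatorname{int}D(V|_\Sigma)\big)\cup S(V) \]
carries an elliptic distribution. It agrees with $\xi$ outside a neighbourhood of $\Sigma$.
\end{theorem}

\begin{theorem}\label{thm:circles}
Let $\gamma_+$ and $\gamma_-$ be disjoint embedded horizontal circles in a closed elliptic manifold $(M,\xi)$. Remove suitably framed tubular neighbourhoods of both, and glue in $S^1\times[-1,1]\times S^4$. The resulting manifold carries an elliptic distribution. It agrees with $\xi$ outside a neighbourhood of the circles.
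\end{theorem}

\begin{remark}
These operations are analogues of contact surgery \cite{El,We2} and of the symplectic sum \cite{Go}. The second one attaches a round handle \cite{As}; such handles were used by Vogel \cite{Vo} to construct Engel structures. The plan of deducing existence from surgery and a classification theorem follows the work of Geiges \cite{Ge} and Bowden, Crowley and Stipsicz \cite{BCS} in contact topology.

The difficulty specific to our setting is that horizontal surfaces are pseudoholomorphic curves. We cannot place one in a given homology class by an $h$-principle. Instead, we start from building blocks in which enough of them can be prescribed.
\end{remark}

\subsection{Further applications}

Horizontal circles exist everywhere, so Theorem \ref{thm:circles} provides a substitute for the connected sum.

\begin{corollary}\label{cor:sum}
If $M_1$ and $M_2$ are closed connected elliptic manifolds, then so is $M_1\#M_2\#(S^2\times S^4)$.
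\end{corollary}

Both surgeries come from a construction that works in any corank.

\begin{theorem}\label{thm:corank}
Suppose there is a bilinear map $B:\R^u\times\R^u\to\R^c$ such that $\theta\circ B$ is non-degenerate for every non-zero covector $\theta$. Then, for every closed parallelisable manifold $Y$ of dimension $u+1$, the product $Y\times S^{u+c-1}$ carries a fat distribution of rank $2u$ and corank $c$. In particular:
\begin{itemize}
\item $Y\times S^3$ is elliptic for every closed orientable $3$-manifold $Y$.
\item There are closed simply connected fat manifolds of every corank.
\end{itemize}
\end{theorem}

For hyperbolic $Y$ the first item is classical, since $Y\times S^3$ is then a quotient of $\operatorname{SL}(2,\C)$ and is complex contact.

\subsection{What remains open}

We do not answer Question \ref{quest:existence} without stabilisation, nor for general fundamental groups. When $q$ is not primitive, the distribution in Theorem \ref{thm:main}(i) has a different Euler class. Our results concern existence only, so they are compatible with the conjecture in \cite{MP}.

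\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the linear algebra and describes the formal data. In Section \ref{sec:stretch} we give the basic construction and prove Theorem \ref{thm:corank}. The surgeries are carried out in Sections \ref{sec:surfaces} and \ref{sec:circles}. The building blocks appear in Section \ref{sec:blocks}, and we assemble them in Section \ref{sec:proof}.

\section{Elliptic distributions and their formal data}\label{sec:prelim}

We recall the complex structure of an elliptic distribution (Subsection \ref{ssec:complex}), give the criterion we use to check ellipticity (Subsection \ref{ssec:criterion}), and study formal elliptic distributions (Subsection \ref{ssec:formal}).

\subsection{The complex structure}\label{ssec:complex}

Let $(\xi,\Omega)$ be a formal elliptic distribution. There are unique complex structures on $\xi$ and $Q$, the latter compatible with the coorientation, for which $\Omega$ is complex bilinear \cite{CE}. The curvature is then an isomorphism $\wedge^2_\C\xi\cong Q$. We orient $M$ using $TM\cong\xi\oplus Q$.

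The real planes on which $\Omega$ vanishes are the complex lines of $\xi$. The tangent planes of a horizontal surface are therefore complex, and this orients the surface.

The \textbf{standard model} is the kernel of $dw-y\,dx$ in $\C^3$.

\subsection{A criterion}\label{ssec:criterion}

\begin{lemma}\label{lem:criterion}
Let $\xi=\ker\alpha$ be a $(4,6)$ distribution, with $\alpha$ a complex-valued $1$-form, and let $T\subset\xi$ be an integrable plane field. Then $\xi$ is elliptic if and only if $\iota_vd\alpha:\xi/T\to\C$ is invertible for every non-zero $v\in T$.
\end{lemma}
\begin{proof}
For each real functional $\theta\neq0$ on $\C$, the plane $T$ is isotropic for $\theta\circ d\alpha|_\xi$. This form is thus degenerate if and only if $\theta\circ\iota_vd\alpha$ vanishes on $\xi/T$ for some non-zero $v\in T$. Such a pair $(\theta,v)$ exists if and only if one of the maps in the statement is not onto.
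\end{proof}

\subsection{Formal elliptic distributions}\label{ssec:formal}

Given a closed oriented $6$-manifold $M$ and $q\in H^2(M;\Z)$, set
\[ \chi_q(M):=\langle q^3-\tfrac12p_1q,[M]\rangle. \]
We omit evaluation on the fundamental class from now on. If $M$ is spin, the integrality of the twisted $\hat A$-genus says that
\begin{equation}\label{eq:integrality}
\frac{x^3}{6}-\frac{p_1x}{24}\in\Z\qquad\text{for all }x\in H^2(M;\Z).
\end{equation}
In particular $p_1q$ is divisible by $4$, so $\chi_q(M)\equiv q^3 \pmod 2$.

\begin{lemma}\label{lem:necessary}
If a closed manifold $M$ has a formal elliptic distribution with Euler class $q$, then $M$ is spin, $\chi(M)=\chi_q(M)$, and $q^3$ is even.
\end{lemma}
\begin{proof}
We have $c_1(\xi)=c_1(Q)=q$. Hence $c_1(M)=2q$, $p_1(M)=2q^2-2c_2(\xi)$ and $c_3(M)=q\,c_2(\xi)$. This gives the first two claims. The third follows because closed oriented $6$-manifolds have even Euler characteristic.
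\end{proof}

\begin{lemma}\label{lem:unique}
On a closed simply connected $6$-manifold, two formal elliptic distributions with the same orientation and the same primitive Euler class are homotopic.
\end{lemma}
\begin{proof}
Both give almost complex structures with $c_1=2q$. Since $H^2(M;\Z)$ is torsion-free, these are homotopic \cite[Theorem 9]{Wa}, and we may assume that they agree. Let $L$ be the complex line bundle with $c_1(L)=q$. Up to homotopy, each formal datum consists of a complex embedding $L\to TM$ and an isomorphism $\wedge^2_\C(TM/L)\cong L$. The isomorphism is unique up to homotopy, because $H^1(M;\Z)=0$.

It remains to compare two sections of the $S^5$-bundle $S(TM\otimes L^*)$. The first obstruction to a homotopy lies in $H^5(M;\Z)=0$. The second one lies in $H^6(M;\Z/2)$. By Liao's formula \cite{Li}, changing the homotopy over the $5$-skeleton by $x\in H^4(M;\Z)$ changes it by
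\[ Sq^2x+w_2(TM\otimes L^*)\,x. \]
The first term vanishes because $M$ is spin, and the second is $qx$ modulo $2$. By Poincar\'e duality, $qx=1$ for some $x$. The second obstruction can therefore be made to vanish.
\end{proof}

\section{Stretching the base}\label{sec:stretch}

In this Section we show that a translation-invariant fat distribution on $\R^m\times F$ can be transplanted to any parallelised base. The use of a large parameter is in the spirit of Thurston and Winkelnkemper \cite{TW}.

\subsection{Profiles}

\begin{definition}
Let $F$ be a closed manifold. A \textbf{profile} on $F$ consists of a form $\lambda\in\Omega^1(F;\R^c)$ and functions $\mu_1,\dots,\mu_m:F\to\R^c$ such that
\[ \lambda+\sum_i\mu_i\,dx_i \]
defines a fat distribution of corank $c$ on $\R^m\times F$.
\end{definition}

\begin{proposition}\label{prop:stretch}
Let $(\lambda,\mu)$ be a profile on $F$. Let $U$ be an $m$-manifold with a coframe $e_1,\dots,e_m$, and let $\beta\in\Omega^1(U\times F;\R^c)$ vanish on vectors tangent to $F$. Then, over any compact subset of $U$, the form
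\[ \alpha_R:=\lambda+\beta+R\sum_i\mu_i\,e_i \]
defines a fat distribution for all sufficiently large $R$.
\end{proposition}
\begin{proof}
Around each point $p$ of the compact set, choose coordinates $x'$ centred at $p$, depending smoothly on $p$, with $e_i=dx_i'$ at $p$. Substitute $x'=x/R$. On $\{|x|\le1\}\times F$ we have $Re_i\to dx_i$ and $\beta\to0$ in the $C^1$-topology as $R\to\infty$, uniformly in $p$. So $\alpha_R$ converges to $\lambda+\sum\mu_i\,dx_i$. The claim follows because $F$ is compact and fatness is $C^1$-open.
\end{proof}

\subsection{An example: Fat manifolds of any corank}

\begin{proof}[Proof of Theorem \ref{thm:corank}]
On $\R^u\times\R^u\times\R^c$, consider $\alpha=dw-B(y,dx)$. Its kernel is fat by the assumption on $B$. Away from $\{y=w=0\}$, write $(y,w)=e^s(\hat y,\hat w)$ with $(\hat y,\hat w)\in S^{u+c-1}$. Then
\begin{equation}\label{eq:profile}
e^{-s}\alpha=d\hat w+\hat w\,ds-B(\hat y,dx).
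\end{equation}
This is a profile on $S^{u+c-1}$, with base coordinates $(x,s)$. Proposition \ref{prop:stretch}, applied to a coframe of $Y$, proves the main claim.

For the first item, take $B$ to be complex multiplication. For the second, the Hurwitz--Radon construction provides $B$ when $u$ is a sufficiently large power of $2$. The manifold $Y=S^2\times S^{u-1}$ is then simply connected and parallelisable.
\end{proof}

\section{Surgery along horizontal surfaces}\label{sec:surfaces}

We linearise the distribution near a horizontal surface (Subsection \ref{ssec:surfaceModel}). The punctured linear model is described by the profile \eqref{eq:profile}, so it can be continued over $Y$ (Subsection \ref{ssec:surfaceProof}).

\subsection{The local model}\label{ssec:surfaceModel}

Let $\Sigma$ be a closed embedded horizontal surface and set $L:=Q|_\Sigma$. The map $v\mapsto\Omega(v,\cdot)$ identifies $\xi/T\Sigma$ with $\Hom_\C(T\Sigma,L)$. The normal bundle of $\Sigma$ is therefore isomorphic to
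\[ V:=L\oplus\Hom_\C(T\Sigma,L). \]
We write $(w,y)$ for its points. On the total space of $V$, we regard $w$ as a section of the pullback of $L$, and $y$ as a $1$-form with values in it.

\begin{lemma}\label{lem:surfaceModel}
After a homotopy of elliptic distributions supported near $\Sigma$, there is a tubular neighbourhood in which $\xi=\ker(\nabla w-y)$. Here $\nabla$ is a real-linear connection on $L$.
\end{lemma}
\begin{proof}
Choose a tubular neighbourhood whose differential along $\Sigma$ sends the second summand of $V$ into $\xi$ and induces the identifications above. Extend the identification of $Q$ with $L$ to this neighbourhood. The projection $TM\to Q$ becomes an $L$-valued form $\alpha$.

Let $\delta_t$ be fibrewise multiplication by $t$. Since $\alpha$ vanishes on $T\Sigma$, the family $\alpha_t:=t^{-1}\delta_t^*\alpha$ extends smoothly to $t=0$. In a local trivialisation, $\alpha_0$ is the sum of $dw$ and a form that vanishes on the fibres and is linear in $(w,y)$. The terms in $w$ define a connection $\nabla$. The term in $y$ is $-y$, because $d\alpha|_\xi=-\Omega$ along $\Sigma$. Thus $\alpha_0=\nabla w-y$. Its kernel is elliptic by Lemma \ref{lem:criterion}, applied to the $y$-planes.

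Let $\psi$ be a function supported in the unit disc bundle and equal to $1$ near the zero section. For small $t$, the forms $\alpha_t+\tau\psi(\alpha_0-\alpha_t)$, with $\tau\in[0,1]$, are $C^1$-close to $\alpha_0$ on that disc bundle. Their kernels are thus elliptic. Their images under $\delta_t$ give the homotopy.
\end{proof}

\subsection{The proof}\label{ssec:surfaceProof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Apply Lemma \ref{lem:surfaceModel}. Fix a collar $\Sigma\times(-1,0]$ of $\partial Y$, with coordinate $t$. We extend the data from $\Sigma$ to $Y$, keeping them independent of $t$ on the collar.

Each component satisfies $\chi(Y_0)=\frac12\chi(\partial Y_0)=0$. So $dt$ extends to a nowhere vanishing $1$-form $\eta$. The plane field $E:=\ker\eta$ is oriented, since $Y$ is, and this orientation agrees with that of $\Sigma$. We may therefore extend the complex structure of $T\Sigma$ to $E$. We also extend the projection along $\partial_t$ to a projection $\pi:TY\to E$.

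The bundle $L$ has total degree zero on each $\partial Y_0$. It thus extends to a complex line bundle on $Y$, and we extend $\nabla$ with it. Choose Hermitian metrics on $E$ and $L$ and set $V:=L\oplus\Hom_\C(E,L)$. On $S(V)$, whose points we denote by $(\hat w,\hat y)$, consider
\[ \alpha_R:=\nabla\hat w+R\,(\hat w\,\eta-\hat y\circ\pi). \]
In local unitary frames of $E$ and $L$, this is the form of Proposition \ref{prop:stretch} for the profile \eqref{eq:profile}, with $B$ complex multiplication. The coframe is $(\operatorname{Re}\pi,\operatorname{Im}\pi,\eta)$, and $\beta$ is the connection matrix applied to $\hat w$. Since $Y$ is compact, $\ker\alpha_R$ is elliptic for large $R$. It is cooriented by $L$.

Over the collar, define a map into $V|_\Sigma$ by
\[ \Phi(t,\hat w,\hat y):=\varepsilon e^{Rt}(\hat w,R\hat y). \]
It satisfies $\Phi^*(\nabla w-y)=\varepsilon e^{Rt}\alpha_R$. It is a diffeomorphism onto a shell around the zero section, and $\{t=0\}$ is mapped to the outer boundary. For small $\varepsilon$, the shell lies in the neighbourhood given by Lemma \ref{lem:surfaceModel}. We remove the disc bundle enclosed by the shell and glue in $S(V)$ using $\Phi$.
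\end{proof}

\section{Surgery along horizontal circles}\label{sec:circles}

Near a horizontal circle, the distribution can be made standard (Subsection \ref{ssec:circleModel}). The dilations of the standard model that contract all normal directions also contract the direction of the circle, so they do not yield a profile. We correct this by a deformation in Subsection \ref{ssec:circleProof}. The traces of both surgeries are described in Subsection \ref{ssec:traces}.

\subsection{The local model}\label{ssec:circleModel}

The following is a zooming argument; compare \cite{FPZ}.

\begin{lemma}\label{lem:circleModel}
Let $\gamma:\R/\Z\to M$ be an embedded horizontal circle. After a homotopy of elliptic distributions supported near $\gamma$, there are coordinates $(\tau,\sigma,y,w)\in\R/\Z\times\R\times\C\times\C$ near $\gamma=\{\sigma=y=w=0\}$ in which $\xi$ is the kernel of
\[ \alpha_0:=dw-y\,(d\tau+i\,d\sigma). \]
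\end{lemma}
\begin{proof}
Choose a complex frame $(\dot\gamma,v)$ of $\xi$ along $\gamma$, and trivialise $Q$ by $\Omega(v,\dot\gamma)$. Extending the trivialisation, we write $\xi=\ker\alpha$ with $\alpha$ complex-valued. Choose tubular coordinates such that, along $\gamma$, the coordinate vectors of $(\tau,\sigma,y)$ are $\dot\gamma,i\dot\gamma,v,iv$, and $\alpha=dw$. Then $\beta:=\alpha-\alpha_0$ and $d\beta|_\xi$ vanish at the points of $\gamma$.

Write $n=(\sigma,\operatorname{Re}y,\operatorname{Im}y)$. Give $n$, $dn$ and $d\tau$ weight $1$, and give $w$ and $dw$ weight $2$. Taylor expansion along $\gamma$ yields
\[ \beta=\sum_{j,k}\beta_{jk}(\tau)\,n_j\,dn_k+\sum_j\beta_j(\tau)\,n_j\,d\tau+(\text{terms of weight at least }3). \]
The condition on $d\beta$ says that $\beta_j=0$ and $\beta_{jk}=\beta_{kj}$. After replacing $w$ by $w+\frac12\sum\beta_{jk}n_jn_k$, we may therefore assume that $\beta$ has weight at least $3$.

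Consider the maps $\delta(\tau,n,w):=(\tau_0+\varepsilon\tau,\varepsilon n,\varepsilon^2w)$. We have $\varepsilon^{-2}\delta^*\alpha_0=\alpha_0$. Moreover, $\varepsilon^{-2}\delta^*\beta=O(\varepsilon)$ in $C^1$ on compact sets, uniformly in $\tau_0$. Fix a compactly supported function $\psi(n,w)$ equal to $1$ near the origin. For small $\varepsilon$, the forms
\[ \alpha-t\,\psi(n/\varepsilon,w/\varepsilon^2)\,\beta,\qquad t\in[0,1], \]
have elliptic kernels. Indeed, on the support of the cut-off they rescale to $\alpha_0+O(\varepsilon)$.
\end{proof}

\subsection{The proof}\label{ssec:circleProof}

\begin{proof}[Proof of Theorem \ref{thm:circles}]
Apply Lemma \ref{lem:circleModel} to both circles. In each model, define
\[ r:=\big(\sigma^{12}+|y|^6+|w|^4\big)^{1/12}. \]
This function is homogeneous of degree $1$ when $(\sigma,y,w)$ are given the weights $(1,2,3)$. Its level set $F:=\{r=1\}$ in $\R\times\C^2$ is a smooth $4$-sphere. Differentiating gives
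\begin{equation}\label{eq:half}
|y|\,|\nabla_yr|\le r/2.
\end{equation}
Fix a smooth function $f:(0,\infty)\to(0,1]$ with $f(u)=u$ for $u\le\frac12$, $f(u)=1$ for $u\ge2$, and $0\le uf'(u)\le f(u)$. For large $R$, set $\rho:=f(Rr)$. On the complement of the circle, replace $\alpha_0$ by
\[ \alpha':=dw-y\,(\rho\,d\tau+i\,d\sigma). \]
This changes nothing where $r\ge2/R$.

We check ellipticity by applying Lemma \ref{lem:criterion} to the $y$-planes $T$. The form $\zeta:=\rho\,d\tau+i\,d\sigma$ identifies $\ker\alpha'/T$ with $\C$. For $v\in T=\C$ we have
\[ -\iota_vd\alpha'=v\,\zeta+y\,\frac{d\rho(v)}{\rho}\operatorname{Re}\zeta. \]
By \eqref{eq:half} and the bound on $f'$, the second term has norm at most $\frac12|v||\zeta|$. The map is thus invertible for $v\neq0$.

Where $r\le1/(2R)$ we have $\rho=Rr$. In this region, write $(\sigma,y,w)=(e^s\hat\sigma,e^{2s}\hat y,e^{3s}\hat w)$ with $(\hat\sigma,\hat y,\hat w)\in F$. Then
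\[ e^{-3s}\alpha'=(d\hat w-i\hat y\,d\hat\sigma)-\hat y\,d(R\tau)+(3\hat w-i\hat y\hat\sigma)\,ds. \]
The right-hand side is invariant under translations in $(R\tau,s)$. Hence
\[ \lambda:=d\hat w-i\hat y\,d\hat\sigma,\qquad \mu_1:=-\hat y,\qquad \mu_2:=3\hat w-i\hat y\hat\sigma \]
is a profile on $F$. It does not depend on $R$.

Let $A:=\R/\Z\times[-1,1]$, with coordinates $(\phi,t)$. Choose a coframe $(e_1,e_2)$ that equals $\pm(d\phi,dt)$ where $\pm t\ge\frac12$ and rotates by the angle $\pi$ in between. By Proposition \ref{prop:stretch}, the kernel of $\lambda+R(\mu_1e_1+\mu_2e_2)$ on $A\times F$ is elliptic for large $R$. We map the region $\{\pm t\ge\frac12\}$ into the punctured model around $\gamma_\pm$ by
\[ \tau=\pm\phi,\qquad s=R(\pm t-1)-\log(2R). \]
This identifies our form with $e^{-3s}\alpha'$. The image is a shell around $\gamma_\pm$ whose outer boundary corresponds to $t=\pm1$. We remove the two tubes enclosed by these shells and glue.
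\end{proof}

\subsection{Traces}\label{ssec:traces}

Let $M'$ be the result of either surgery. Its \textbf{trace} $W$ is obtained from $M\times[0,1]$ by attaching $D(V)$ or $A\times D^5$, respectively.

\begin{lemma}\label{lem:trace}
The trace has the following properties:
\begin{itemize}
\item[i.] It is an oriented bordism from $M$ to $M'$, and the two Euler classes extend to a common class in $H^2(W;\Z)$.
\item[ii.] It deformation retracts onto $M\cup Y$ or $M\cup A$, respectively.
\item[iii.] The inclusion $M'\to W$ is $3$-connected.
\end{itemize}
\end{lemma}
\begin{proof}
The orientations of $M$ and $M'$ are determined by their distributions, so they agree on the common part. This gives the orientation of $W$. The normal bundles of the distributions extend as the pullback of $L$ in the first case, and as a trivial bundle in the second. The retraction collapses the fibres of the attached disc bundle. Finally, these fibres have dimension at least $4$, so $W$ is built from $M'$ by attaching cells of dimension at least $4$.
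\end{proof}

Every free homotopy class of loops in an elliptic manifold contains an embedded horizontal circle. This is a special case of the $h$-principle for horizontal knots in bracket-generating distributions \cite{MP2}.

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Apply Theorem \ref{thm:circles} to contractible circles in $M_1$ and $M_2$. The trace consists of a $1$-handle, which forms the connected sum, and a $2$-handle attached along a contractible loop. The result is the connected sum of $M_1\#M_2$ with a linear $S^4$-bundle over $S^2$. It is spin by Lemma \ref{lem:necessary}, so the bundle is trivial.
\end{proof}

\section{Building blocks}\label{sec:blocks}

We now describe the five elliptic manifolds from which we start, together with their horizontal surfaces and their characteristic numbers.

\subsection{Projectivised tangent bundles}

Let $(X,J)$ be a closed almost complex $4$-manifold. Let $\pi:\NP(X)\to X$ be the bundle of complex lines in $TX$, and let $\ell\subset\pi^*TX$ be the tautological line. Set $\xi:=d\pi^{-1}(\ell)$, so that $Q=\pi^*TX/\ell$.

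This distribution is elliptic \cite{FPZ}. Indeed, it is locally the kernel of $\theta_2-y\theta_1$, where $(\theta_1,\theta_2)$ is a complex coframe, and Lemma \ref{lem:criterion} applies to the fibres of $\pi$. The same formula shows that the complex structures of Subsection \ref{ssec:complex} are the natural ones on the fibres, on $\ell$ and on $Q$.

\subsubsection{Characteristic classes}

Write $c_1$ and $c_2$ for the pullbacks of the Chern classes of $X$. The class $q$ has degree $1$ on the fibre class $f$, and $(\pi_*,q)$ identifies $H_2(\NP(X))$ with $H_2(X)\oplus\Z$. We have $c_1(\ell)=c_1-q$, so the vertical tangent bundle $\Hom(\ell,Q)$ has Chern class $2q-c_1$. Therefore
\begin{equation}\label{eq:classes}
q^2=c_1q-c_2,\qquad p_1(\NP(X))=(c_1^2-2c_2)+(2q-c_1)^2=2c_1^2-6c_2.
\end{equation}
These topological data do not change under homotopies of $J$.

\subsubsection{Horizontal surfaces}

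The fibres of $\pi$ are horizontal spheres. Further, an immersed $J$-holomorphic curve $S$ lifts, by taking tangent lines, to a horizontal surface $\tilde S$ with the same orientation. The restriction of $Q$ to $\tilde S$ is the normal bundle $\nu_S$. If $S$ has only transverse double points, then $\tilde S$ is embedded. Since $J$ need not be tame, such curves are easy to prescribe:

\begin{lemma}\label{lem:chooseJ}
Let $S$ be a closed oriented surface immersed in $X$, whose only singularities are positive transverse double points. Suppose that each component $S_i$ satisfies
\[ \langle c_1(X),[S_i]\rangle=\chi(S_i)+e(\nu_{S_i}). \]
Then $J$ is homotopic to an almost complex structure for which $S$ is holomorphic.
\end{lemma}
\begin{proof}
Near each double point, choose an oriented chart in which the branches are the coordinate axes of $\C^2$. Extend the resulting complex structures along $TS$ and $\nu_S$. This gives an almost complex structure $J'$ on a regular neighbourhood $U$ of $S$, for which $S$ is holomorphic.

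Almost complex structures are, up to homotopy, sections of an $S^2$-bundle, and $U$ retracts onto a $2$-complex. The only obstruction to a homotopy between $J|_U$ and $J'$ is a class in $H^2(U;\Z)$ whose double is the difference of their first Chern classes. This group is free and is detected by evaluation on the $S_i$. The hypothesis thus makes the obstruction vanish. We conclude by homotopy extension.
\end{proof}

A \textbf{Whitney sphere} is a sphere immersed in a ball with a single double point, which is positive. Its normal Euler number is $-2$, so it satisfies the hypothesis of Lemma \ref{lem:chooseJ}. Its lift is a horizontal sphere in the class $-2f$. This is our source of negative homology classes.

\subsection{The five blocks}

For $\epsilon=\pm1$ and $k\in\{1,3\}$, let
\[ X_{\epsilon,k}:=\epsilon\,\CP^2\,\#\,g(S^1\times S^3),\qquad\text{where}\quad 3-2g=\epsilon\,\frac{k^2-3}{2}. \]
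The sign indicates the orientation of $\CP^2$. The values of $g$ are $2,1,0,3$ for $(\epsilon,k)=(1,1),(-1,1),(1,3),(-1,3)$. Let $h$ generate $H^2(X_{\epsilon,k};\Z)$. The class $kh$ lifts $w_2$, and its square is $2\chi+3\operatorname{sign}$. It is therefore the first Chern class of an almost complex structure \cite{HH}.

\begin{definition}
The \textbf{blocks} are the four manifolds $\NP(X_{\epsilon,k})$, and $\CP^3$ with its complex contact structure.
\end{definition}

In $X_{\epsilon,k}$, take a line in $\CP^2$, oriented so that $c_1$ takes the value $-k$ on it. Add trivial handles until its Euler characteristic is $-k-\epsilon$, and call the result $S$. This surface satisfies the hypothesis of Lemma \ref{lem:chooseJ}. The classes $f$ and $[\tilde S]$ form a basis of $H_2(\NP(X_{\epsilon,k}))$.

In $\CP^3$, the class $q$ is twice the hyperplane class. The Lagrangian planes of $\C^4$ give horizontal lines. Identifying $\C^4$ with $\operatorname{Sym}^3\C^2$, endowed with its invariant symplectic form, we see that the twisted cubic is horizontal too.

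\begin{lemma}\label{lem:supply}
For a suitable choice of $J$, the blocks contain the following horizontal surfaces, all embedded and pairwise disjoint:
\begin{itemize}
\item[i.] In $\NP(X_{\epsilon,k})$, one copy of $\tilde S$, and any prescribed numbers of fibres and of lifted Whitney spheres.
\item[ii.] In $\NP(X_{1,3})$, additionally, any prescribed number of further copies of $\tilde S$. Each has $\chi=-4$ and $\langle q,[\tilde S]\rangle=1$.
\item[iii.] In $\CP^3$, any prescribed numbers of lines and twisted cubics.
\end{itemize}
\end{lemma}
\begin{proof}
Place the Whitney spheres in disjoint balls missing $S$. For (ii), start from lines in general position in $X_{1,3}=\CP^2$, all in the same homology class, so that they meet positively. Apply Lemma \ref{lem:chooseJ} and lift. Choose the fibres over points not on these curves. For (iii), the group $\operatorname{Sp}(4,\C)$ acts transitively and preserves the contact structure, so generic translates of curves are disjoint.
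\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

We prove the following general form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $M$ be a closed, oriented, simply connected spin $6$-manifold. Let $q\in H^2(M;\Z)$ be primitive with $q^3$ even, and set $d:=(\chi(M)-\chi_q(M))/2$. Then, for every sufficiently large $a$,
\[ M\,\#\,a(S^2\times S^4)\,\#\,(a+d)(S^3\times S^3) \]
carries an elliptic distribution with Euler class $q$ that induces the given orientation.
\end{theorem}

Both the parity condition and the value of $d$ are forced by Lemma \ref{lem:necessary}. The proof has three steps. We represent the bordism class of $M$ by blocks (Subsection \ref{ssec:bordism}). We represent the unwanted homology of the blocks by horizontal surfaces (Subsection \ref{ssec:relations}). We then perform surgery and identify the result (Subsection \ref{ssec:end}).

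\subsection{Two classification theorems}

We use the following results.

\begin{theorem}[Wall \cite{Wa}]\label{thm:Wall}
A closed simply connected spin $6$-manifold with torsion-free homology, zero cubic form and $p_1=0$ is a connected sum of copies of $S^2\times S^4$ and $S^3\times S^3$.
\end{theorem}

\begin{theorem}[Zhubr \cite{Zh}, Kreck {\cite[Theorem D]{Kr}}]\label{thm:Kreck}
Let $N_0$ and $N_1$ be closed simply connected spin $6$-manifolds with identifications $H_2(N_i)\cong G$. Suppose that they have the same Euler characteristic and the same class in $\Omega_6^{\Spin}(K(G,2))$. Then there is an orientation-preserving diffeomorphism between them that respects the identifications.
\end{theorem}

\subsection{Realising the bordism class}\label{ssec:bordism}

Let $H$ be a finitely generated abelian group with a surjection $q:H\to\Z$. A \textbf{marking} of a block $B$, with Euler class $q_B$, is a homomorphism $\varphi:H_2(B)\to H$ such that $q\circ\varphi=q_B$. Since $H_1(B)$ is free, $\varphi$ determines a map $B\to K(H,2)$ up to homotopy.

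\begin{proposition}\label{prop:bordism}
Let $(M,q)$ be as in Theorem \ref{thm:general} and set $H:=H_2(M)$. There are a finite disjoint union $M_0$ of marked blocks and an element $n_0\in q^{-1}(1)$ such that:
\begin{itemize}
\item[i.] $[M_0]=[M]$ in $\Omega_6^{\Spin}(K(H,2))$, for every spin structure on $M_0$.
\item[ii.] The images of the fibre classes generate $H$.
\item[iii.] $M_0$ contains a copy of $\NP(X_{1,3})$ and a copy of $\CP^3$ that are marked by $s\mapsto\langle q_B,s\rangle n_0$.
\end{itemize}
\end{proposition}

We first treat free groups, for which bordism is described by polynomials.

\subsubsection{The index polynomial}

Suppose that $H$ is free. We regard its elements as linear functions on $H^*=H^2(K(H,2);\Z)$. Let $\SA$ be the group of odd, integer-valued polynomials of degree at most $3$ on $H^*$. By \eqref{eq:integrality}, a closed spin $6$-manifold $N$ with a map to $K(H,2)$ defines an element
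\[ I_N(x):=\Big\langle\frac{x^3}{6}-\frac{p_1x}{24},[N]\Big\rangle \]
of $\SA$. It does not depend on the spin structure.

\begin{lemma}\label{lem:injective}
The homomorphism $I:\Omega_6^{\Spin}(K(H,2))\to\SA$ is injective.
\end{lemma}
\begin{proof}
By surgery below the middle dimension, every class has a simply connected representative $N$ with $H_2(N)\cong H$. Its homology is torsion-free. If $I_N=0$, Theorem \ref{thm:Wall} applies. So $N$ bounds a boundary connected sum of copies of $S^2\times D^5$ and $S^3\times D^4$, over which the map to $K(H,2)$ extends.
\end{proof}

For $u,v\in H$, set
\[ C(v):=\frac{v^3-v}{6},\qquad G(u,v):=C(u+v)-C(u)-C(v)=\frac{uv(u+v)}{2}. \]
A marking of $\NP(X_{\epsilon,k})$ pulls $x\in H^*$ back to $u(x)\pi^*h+n(x)q_B$. Here $u\in\ker q$ and $n\in q^{-1}(1)$ are arbitrary, and $n$ is the image of the fibre. Equation \eqref{eq:classes} gives
\[ x^3=3\epsilon\,nu^2+3\epsilon k\,n^2u+(c_1^2-c_2)\,n^3,\qquad p_1x=(2c_1^2-6c_2)\,n, \]
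where $c_1^2=\epsilon k^2$ and $c_2=\epsilon(k^2-3)/2$. A marking of $\CP^3$ sends the line to an arbitrary $v\in q^{-1}(2)$. The polynomials of the blocks are therefore:
\begin{align}
\NP(X_{\epsilon,1}):&\quad \epsilon\,\big(G(n,u)+2C(n)\big),\label{eq:I1}\\
\NP(X_{\epsilon,3}):&\quad \epsilon\,\big(\tfrac12nu(u+3n)+n^3\big),\label{eq:I3}\\
\CP^3:&\quad C(v).\label{eq:ICP}
\end{align}
Call a polynomial in $\SA$ \textbf{admissible} if six times its cubic part takes an even value at $q\in H^*$. Admissible polynomials form a subgroup. It contains the polynomials of all marked blocks, by Lemma \ref{lem:necessary}.

\begin{lemma}\label{lem:polynomials}
Every admissible polynomial is the polynomial of a disjoint union of marked blocks.
\end{lemma}
\begin{proof}
Since $\epsilon$ takes both signs, the finite sums of polynomials \eqref{eq:I1} and \eqref{eq:I3} form a group $\SG$. It contains $2C(n)$, $G(n,u)$ and $n=n^3-6C(n)$, for all $n\in q^{-1}(1)$ and $u\in\ker q$. In particular it contains $H$.

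Fix $n_0\in q^{-1}(1)$. Modulo $\SG$ we have $C(n+u)\equiv C(n)+C(u)$. Given $u,u'\in\ker q$, we expand $C(n_0+u+u')$ in two ways and find that $G(u,u')\in\SG$. Moreover, $2C(u)\equiv2C(n_0+u)-2C(n_0)\equiv0$.

Complete $b_0:=n_0$ to a basis $b_0,b_1,\dots$ of $H$ using a basis of $\ker q$. If $i<j<l$, then $\SG$ contains $G(b_i,b_j)$, as well as
\begin{align*}
b_i^2b_j&=G(b_i,b_j)-G(b_i,-b_j),\\
b_ib_jb_l&=G(b_i+b_j,b_l)-G(b_i,b_l)-G(b_j,b_l).
\end{align*}
These polynomials generate $\SA$ together with the $b_i$ and the $C(b_i)$. Indeed, the third differences of an element of $\SA$ are integers. After subtracting integer multiples of $C(b_i)$, $G(b_i,b_j)$ and $b_ib_jb_l$, we are left with a linear function plus $\frac12\sum_{i<j}m_{ij}b_i^2b_j$. Evaluating on the dual basis shows that the linear function is integral. Evaluating on sums of two dual basis vectors shows that each $m_{ij}$ is even.

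It follows that any $I\in\SA$ is congruent modulo $\SG$ to $C(u)$ or to $C(n_0)+C(u)$, for some $u\in\ker q$. The latter is not admissible. So an admissible $I$ satisfies $I\equiv C(u)$. Finally,
\[ C(2n_0+u)=C(u)+8C(n_0)+n_0+3G(n_0,u)-G(n_0,-u)\equiv C(u). \]
Thus $I$ is the sum of a polynomial \eqref{eq:ICP} and an element of $\SG$.
\end{proof}

\subsubsection{Torsion}

\begin{lemma}\label{lem:torsion}
A surjection $\hat H\to H$, with $\hat H$ finitely generated and free, induces a surjection on $\Omega_6^{\Spin}(K(-,2))$.
\end{lemma}
\begin{proof}
The surjection factors into surjections $H'\to H''$ with kernel $\Z$, and we treat one of these. Represent a class by a map $N\to K(H'',2)$ with $N$ simply connected. The obstruction to lifting it to $K(H',2)$ lies in $H^3(N;\Z)$. By the Hurewicz theorem and the Whitney trick, its Poincar\'e dual is represented by an embedded $3$-sphere. The normal bundle of this sphere is trivial.

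Let $N'$ be the result of surgery on the sphere. The spin structure and the map to $K(H'',2)$ extend over the trace. The obstruction class vanishes on the complement of the sphere, and $H^3(N';\Z)$ injects into the cohomology of that complement. Hence the map from $N'$ lifts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bordism}]
Choose $\hat H\to H$ as in Lemma \ref{lem:torsion}, pull $q$ back, and lift the class of $M$. The polynomial of the lift is admissible, since $q^3$ is even. Choose finitely many blocks, marked in $\hat H$, that satisfy (ii) and (iii). Subtract their polynomials from that of the lift, and realise the difference by Lemma \ref{lem:polynomials}. By Lemma \ref{lem:injective}, the union of all these blocks represents the lift, whatever its spin structure. We then compose the markings with $\hat H\to H$.
\end{proof}

\subsection{Horizontal relations}\label{ssec:relations}

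Fix $M_0$ as in Proposition \ref{prop:bordism}. The markings add up to a surjection $\varphi:H_2(M_0)\to H$. Let $K$ be its kernel. The Euler class of $M_0$ vanishes on $K$, so the condition in Theorem \ref{thm:surfaces} that requires work is the one on the Euler characteristic.

\begin{proposition}\label{prop:relations}
For a suitable choice of almost complex structures, $M_0$ contains pairwise disjoint closed horizontal surfaces $\Sigma_1,\dots,\Sigma_N$, possibly disconnected, such that $\chi(\Sigma_j)=0$ and the classes $[\Sigma_j]$ generate $K$.
\end{proposition}
\begin{proof}
A \textbf{system} is a finite formal sum, with non-negative coefficients, of those surfaces that Lemma \ref{lem:supply} provides in arbitrary number. Let $\SM\subset K\times2\Z$ be the monoid of pairs $([\Sigma],\chi(\Sigma))$, where $\Sigma$ is a system whose class lies in $K$. Let $K_0\subset K$ be the subgroup generated by those $\kappa$ with $(\kappa,0)\in\SM$.

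We claim that $\SM\subset K_0\times2\Z$. Consider the two blocks of Proposition \ref{prop:bordism}(iii). In them, $\varphi$ sends the fibre and $\tilde S$ to $n_0$, the Whitney sphere to $-2n_0$, the line to $2n_0$, and the twisted cubic to $6n_0$. We obtain the following elements of $\SM$, for some $\kappa_1,\kappa_2\in K$:
\begin{center}
\begin{tabular}{ll}
two fibres and a Whitney sphere & $(0,6)$,\\
a line and a Whitney sphere & $(\kappa_1,4)$,\\
a twisted cubic and three Whitney spheres & $(3\kappa_1,8)$,\\
two copies of $\tilde S$ and a Whitney sphere & $(\kappa_2,-6)$.
\end{tabular}
\end{center}
Hence every even integer is the second entry of an element of $\SM$. If $(\kappa,e)$ and $(\kappa',e)$ lie in $\SM$, we add to both an element with second entry $-e$, and deduce that $\kappa-\kappa'\in K_0$. So $e\mapsto\kappa$ is a well-defined homomorphism $2\Z\to K/K_0$. Its value at $8$ is both $2\kappa_1$ and $3\kappa_1$, so it vanishes at $4$. It also vanishes at $6$. It is thus zero, which proves the claim.

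Let $\Lambda\subset H_2(M_0)$ be the span of the fibre classes. Each of its elements is the class of a system, because $f$ and $-2f$ generate $\Z f$ as a monoid. By the claim, $K\cap\Lambda\subset K_0$.

A complement of $\Lambda$ has a basis with one element $s$ for each block, represented by $\tilde S$ or by a line. Since $\varphi(\Lambda)=H$, there is a system with class $l_s\in\Lambda$ such that $s+l_s\in K$. Adding a suitable system from $\SM$, we make the total Euler characteristic zero. The resulting class is congruent to $s+l_s$ modulo $K_0$. These classes generate $K$ together with $K_0$.

The group $K_0$ is finitely generated, so finitely many systems with $\chi=0$ generate it. Apart from systems, we have used the representative of each $s$ once. Lemma \ref{lem:supply} therefore realises all these surfaces disjointly.
\end{proof}

\subsection{End of the proof}\label{ssec:end}

\begin{proof}[Proof of Theorem \ref{thm:general}]
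Take $M_0$ and $\Sigma_1,\dots,\Sigma_N$ from Propositions \ref{prop:bordism} and \ref{prop:relations}. Choose compact connected oriented $3$-manifolds $Y_j$ with $\partial Y_j=\Sigma_j$, for instance complements of disjoint handlebodies in $S^3$. Apply Theorem \ref{thm:surfaces} to their union, and let $W_1$ be the trace. Lemma \ref{lem:trace} gives an exact sequence
\[ \bigoplus_jH_3(Y_j,\partial Y_j)\longrightarrow H_2(M_0)\longrightarrow H_2(W_1)\longrightarrow\bigoplus_jH_2(Y_j,\partial Y_j). \]
The first map has image $K$. The last group is $\bigoplus_jH^1(Y_j)$, which is free. So $H=H_2(M_0)/K$ injects into $H_2(W_1)$ with free cokernel.

Next, we make the manifold connected by applying Theorem \ref{thm:circles} to circles in different components. We then kill its fundamental group, one generator at a time. To do so, we add a disjoint copy of $S^3\times S^3$, which is elliptic by Theorem \ref{thm:corank}. We apply Theorem \ref{thm:circles} to a horizontal circle representing the generator and to any horizontal circle in $S^3\times S^3$. By Lemma \ref{lem:trace} and van Kampen's theorem, this divides the fundamental group by the normal closure of that generator.

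Each of these surgeries attaches an annulus, along its boundary, to the trace built so far. The second homology of the old trace therefore injects into that of the new one, with cokernel $0$ or $\Z$. Once the manifold is simply connected, each further surgery with a copy of $S^3\times S^3$ has cokernel $\Z$.

For every sufficiently large $a$ we thus obtain a simply connected elliptic manifold $M'$, and an oriented bordism $W$ to it from the union of $M_0$ and some copies of $S^3\times S^3$. The inclusion $M'\to W$ is $3$-connected. Hence
\[ H_2(M')\cong H_2(W)\cong H\oplus\Z^a, \]
and $H_2(M_0)$ maps to the summand $H$ by $\varphi$. The Euler classes extend to a class on $W$, which restricts to $q$ on $H$. By subtracting multiples of $n_0$ from a basis of $\Z^a$, we arrange that it vanishes on $\Z^a$.

The manifold $M'$ is spin and $H^2(W;\Z/2)\cong H^2(M';\Z/2)$, so $W$ is spin. Consider the map $W\to K(H\oplus\Z^a,2)$ that induces the above isomorphism. It shows that
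\[ [M']=[M_0]=[M]\quad\text{in }\Omega_6^{\Spin}(K(H\oplus\Z^a,2)). \]
Here we used Proposition \ref{prop:bordism}(i), and the fact that $S^3\times S^3$ bounds.

Assume that $a+d\ge0$, and let $M'':=M\#a(S^2\times S^4)\#(a+d)(S^3\times S^3)$. With the obvious identification $H_2(M'')\cong H\oplus\Z^a$, it represents the same bordism class. Since $\chi_q$ is a bordism invariant, Lemma \ref{lem:necessary} gives
\[ \chi(M')=\chi_q(M)=\chi(M)-2d=\chi(M''). \]
By Theorem \ref{thm:Kreck}, there is an orientation-preserving diffeomorphism $M'\to M''$ respecting the identifications. It carries the Euler class of $M'$ to $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:necessary}, $M$ is spin, $q^3$ is even and $\chi(M)=\chi_q(M)$. If $q$ is primitive, Theorem \ref{thm:general} applies with $d=0$. Together with Lemma \ref{lem:unique}, this proves (ii).

For (i), let $x$ generate $H^2(S^2\times S^4;\Z)$. The class $q+x$ on $M\#(S^2\times S^4)$ is primitive. It has the same cube as $q$ and the same product with $p_1$. Theorem \ref{thm:general} applies with $d=1$, and yields an elliptic distribution on $M\#(a+1)\Pi$ for all large $a$.
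\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
The condition is necessary by Lemma \ref{lem:necessary}. If $M$ is spin, apply Theorem \ref{thm:general} to $M\#(S^2\times S^4)$ and the class $x$, whose cube is zero.
\end{proof}

\end{document}
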